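\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\col}{\colon}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\xra}{\xrightarrow}
\newcommand{\xla}{\xleftarrow}
\newcommand{\Shift}{\mathsf{\Sigma}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\RHom}{\operatorname{\mathsf{R}Hom}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\dcat}[1]{\mathsf{D}(#1)}
\newcommand{\dcatf}[1]{\mathsf{D}^{\mathsf f}(#1)}
\newcommand{\dcatb}[1]{\mathsf{D}^{\mathsf f}_{\mathsf b}(#1)}

\theoremstyle{plain}
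\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notes}[theorem]{Notes}
\numberwithin{equation}{theorem}

\begin{document}

\title{Evaluation and rigidity for complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Avramov, Iyengar, and Lipman that
classifies, up to unique isomorphism, the complexes rigid with respect to a
semidualizing complex $C$ over a commutative noetherian ring. The unique
isomorphism is obtained from a formula: it is the inverse of an evaluation map,
followed by the adjoint of the rigidifying isomorphism. The argument rests on
one count of dimensions of vector spaces and makes no use of derived reflexivity.
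\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An object that is known only up to isomorphism is hard to glue or to make
functorial. For dualizing complexes, Van den Bergh \cite{VdB} addressed this
problem by identifying the complex with an expression in which it occurs twice.
His idea was developed for commutative algebras by Yekutieli and Zhang
\cite{YZ1,YZ2}, and was then formulated over arbitrary noetherian rings by
Avramov, Iyengar, and Lipman \cite{AIL}. This note contains a direct proof of the
main theorem of \cite{AIL}, the classification of rigid complexes.

Let $R$ be a commutative noetherian ring. In its derived category $\dcat R$ we
use the abbreviations
\[
[X,Y]=\RHom_R(X,Y)\quad\text{and}\quad X\otimes Y=X\otimes^{\mathsf L}_RY\,.
\]
The complexes whose total homology is finitely generated form the full
subcategory $\dcatb R$. Fix a \emph{semidualizing} complex $C$; this means that
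$C$ is in $\dcatb R$ and the homothety $\chi\col R\to[C,C]$ is an isomorphism.
Write $(-)^\dagger$ for $[-,C]$.

A \emph{$C$-rigid pair} $(M,\mu)$ consists of a complex $M$ in $\dcatb R$ and an
isomorphism
\[
\mu\col M\xra{\ \simeq\ }[M^\dagger,M]\,.
\]
A \emph{morphism} from $(M,\mu)$ to $(N,\nu)$ is a morphism $\vf\col M\to N$ in
$\dcat R$ that satisfies $\nu\circ\vf=[\vf^\dagger,\vf]\circ\mu$. The basic
example is $(C,\gamma)$, where $\gamma$ is the composition
\[
C\xra{\ \simeq\ }[R,C]\xra{\ [\chi,C]^{-1}\ }[C^\dagger,C]\,.
\]
Localizing at an idempotent $a\in R$ produces a $C$-rigid pair $(C_a,\gamma_a)$,
whose support is the set $D_a=\{\fp\in\Spec R\mid a\notin\fp\}$; see
Example~\ref{exa:canonical}.

The following statement combines Theorems 1, 7.2, and 7.3 of \cite{AIL}.

\begin{itheorem}
\label{ithm:rigid}
For each $C$-rigid pair $(M,\mu)$ there is a unique idempotent $a\in R$ with
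$\Supp_RM=D_a$, and there is a unique isomorphism of $C$-rigid pairs
\[
\alpha\col(C_a,\gamma_a)\xra{\ \simeq\ }(M,\mu)\,.
\]
In particular, if $\Spec R$ is connected and $M$ is non-zero, then $(M,\mu)$ is
uniquely isomorphic to $(C,\gamma)$.

For $C$-rigid pairs $(M,\mu)$ and $(N,\nu)$ the following conditions are
equivalent.
\begin{enumerate}[\quad\rm(i)]
\item $M$ and $N$ have the same support.
\item $M$ and $N$ are isomorphic in $\dcat R$.
\item There is exactly one isomorphism of $C$-rigid pairs $(M,\mu)\to(N,\nu)$.
\end{enumerate}
\end{itheorem}

Our starting point is that the complex $M\otimes M^\dagger$ maps canonically both
to $C$, by evaluation, and to $M$, by the adjoint of $\mu$. Calling these maps
$\eps_M$ and $\mu^\flat$, we prove Theorem~\ref{ithm:rigid} together with a
formula for $\alpha$.

\begin{itheorem}
\label{ithm:formula}
For $(M,\mu)$, $a$, and $\alpha$ as above, both arrows in the diagram
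\[
C_a\xla{\ \eps_M\ }M\otimes M^\dagger\xra{\ \mu^\flat\ }M
\]
are isomorphisms, and one has $\alpha=\mu^\flat\circ\eps_M^{-1}$.
\end{itheorem}

In \cite{AIL} an isomorphism $C_a\simeq M$ is extracted from a theory of derived
reflexivity and invertible complexes, and is then rescaled by a unit to make it
rigid. Both stages are dispensed with here. The only homological input is a
cancellation property, which is proved from scratch in Section~\ref{Cancellation}.
Applied to $\mu$, it shows that $M^\dagger$ is a projective module. Applied to the
cone of $\eps_M$, it shows that $\eps_M$ is invertible. After that, existence and
uniqueness of $\alpha$ both amount to the naturality of adjunction. These
deductions are carried out in Section~\ref{Rigidity}.

No result of \cite{AIL} is used. Its theorems on derived reflexivity, which have
other applications, are not reproved. The notes closing each section say which
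ideas come from earlier work.

\section{Cancellation}
\label{Cancellation}

Complexes are graded homologically and $\Shift$ denotes the shift. We write
$\dcatf R$ for the category of complexes $X$, possibly unbounded, such that each
module $\HH_n(X)$ is finitely generated. The support of $X$ is the set $\Supp_RX$
of primes $\fp$ with $X_\fp\not\simeq0$. The aim of this section is to prove:

\begin{proposition}
\label{prop:cancel}
Let $X$ be in $\dcatf R$, let $Y$ be in $\dcatb R$, and let $\fm$ be a maximal
ideal in $\Supp_RY$.

If $[X,Y]\simeq Y^{\oplus r}$ holds in $\dcat R$ for some integer $r\ge0$, then
$X_\fm\simeq R_\fm^{\oplus r}$ holds in $\dcat{R_\fm}$.
\end{proposition}

We take for granted two textbook facts about free resolutions; see, for instance,
\cite{CFH}.

\begin{chunk}
\label{ch:standard}
For $X$ and $Y$ in $\dcatb R$, the complex $[X,Y]$ is in $\dcatf R$, its homology
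vanishes in high degrees, and one has
$[X,Y]_\fp\simeq\RHom_{R_\fp}(X_\fp,Y_\fp)$ for each prime $\fp$.
\end{chunk}

\begin{chunk}
\label{ch:minimal}
When $R$ is local with residue field $k$, each $X$ in $\dcatb R$ has a minimal
free resolution $F$, and $\rank_RF_i=\dim_k\Tor_i^R(k,X)$ holds for every $i$.
\end{chunk}

Unbounded complexes are handled by means of a Koszul complex.

\begin{chunk}
\label{ch:koszul}
Let $\fm$ be a maximal ideal, set $k=R/\fm$, and let $K$ be the Koszul complex on
a generating set $x_1,\dots,x_c$ of $\fm$.
\begin{enumerate}[\quad\rm(a)]
\item If $Z$ is in $\dcatf R$ and $\HH_n(Z)_\fm\ne0$, then
$\HH_n(K\otimes Z)\ne0$.
\item If an exact functor from $\dcat R$ to itself, of either variance, takes $k$
to zero or to a complex with bounded homology, then it does the same to $K$.
\end{enumerate}

Indeed, let $Z'$ be the cone of multiplication by $x_1$ on $Z$. The long exact
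homology sequence shows that $Z'$ is in $\dcatf R$ and that
$\HH_n(Z)/x_1\HH_n(Z)$ embeds into $\HH_n(Z')$. Nakayama's Lemma gives
$\HH_n(Z')_\fm\ne0$, and repeating this with $x_2,\dots,x_c$ proves (a).
Assertion (b) holds because $\HH(K)$ is a finite-dimensional $k$-vector space, so
truncation triangles build $K$ from finitely many shifts of $k$.
\end{chunk}

\begin{proof}[Proof of Proposition \emph{\ref{prop:cancel}}]
With $k$ and $K$ as in \ref{ch:koszul}, set
\[
v_n=\dim_k\Ext^n_R(k,Y)\quad\text{and}\quad w_i=\dim_k\Tor^R_i(k,X)\,.
\]
By \ref{ch:standard}, the numbers $v_n$ are finite and vanish for $n\ll0$. The
complex $[K,Y]\simeq\Shift^{-c}K\otimes Y$ is non-zero by \ref{ch:koszul}(a), so
$[k,Y]$ is non-zero by \ref{ch:koszul}(b). Thus there is a least integer $d$ with
$v_d\ne0$.

The object $k\otimes X$ is represented by a complex of $k$-vector spaces, so it
is a direct sum of shifts of $k$, in which $\Shift^ik$ occurs $w_i$ times. The
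hypothesis and adjunction therefore give isomorphisms of $k$-vector spaces
\[
\Ext^n_R(k,Y)^{\oplus r}\cong\Ext^n_R(k,[X,Y])\cong\Ext^n_R(k\otimes X,Y)
\cong\prod_{i\in\BZ}\Ext^{n-i}_R(k,Y)^{w_i}\,.
\]
The case $n=d+i$ shows that $w_i$ is finite, and comparing dimensions yields
\[
r\,v_n=\sum_{i\in\BZ}w_i\,v_{n-i}\quad\text{for all}\quad n\in\BZ\,.
\]
Take $n=d+i$ in this equality. For $i<0$ it gives $0\ge w_iv_d$, so $w_i=0$. For
$i=0$ it then reads $rv_d=w_0v_d$, so $w_0=r$. For $i>0$ it gives
$rv_{d+i}\ge rv_{d+i}+w_iv_d$, so $w_i=0$. We have proved
$k\otimes X\simeq k^{\oplus r}$.

Now $K\otimes X$ has bounded homology by \ref{ch:koszul}(b), hence $X_\fm$ is in
$\dcatb{R_\fm}$ by \ref{ch:koszul}(a). As $\Tor_i^{R_\fm}(k,X_\fm)$ is isomorphic
to $\Tor_i^R(k,X)$, it follows from \ref{ch:minimal} that the minimal free
resolution of $X_\fm$ is $R_\fm^{\oplus r}$, placed in degree $0$.
\end{proof}

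\begin{notes}
No novelty is claimed for the ideas in this section. The equality of dimensions
above is an instance of Foxby's product formula for Bass series \cite{Fx}. The
case $r=1$ of the proposition is essentially the local step in the proof of
\cite[4.9]{AIL}, and the case $r=0$ corresponds to \cite[A.6]{AIL}. There, the
non-vanishing of $[k,Y]$ and the boundedness of $X_\fm$ are deduced from theorems
of Foxby and Iyengar \cite{FI}. Koszul complexes are a standard tool for proving
such statements; for a short argument, \cite[A.3]{AIL} refers to the proof of
\cite[1.5]{AI}.
\end{notes}

\section{Rigidity}
\label{Rigidity}

Recall that $C$ is a fixed semidualizing complex and that $M^\dagger$ stands for
$[M,C]$. Localizing the isomorphism $R\simeq[C,C]$ by means of \ref{ch:standard},
one gets $\Supp_RC=\Spec R$. We first set up notation for idempotents and for
adjoints.

\begin{chunk}
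\label{ch:idempotents}
The assignment $a\mapsto D_a$ is a bijection from the idempotents of $R$ to the
open and closed subsets of $\Spec R$. The decomposition $R=R_a\times R_{1-a}$
splits every complex $X$ as $X_a\oplus X_{1-a}$, and the functors $\otimes$ and
$[-,-]$, along with all canonical maps, are computed componentwise.

Thus $C_a$ is semidualizing over $R_a$, and the $C$-rigid pairs $(M,\mu)$ with
$M_{1-a}\simeq0$ are precisely the $C_a$-rigid pairs over $R_a$, with the same
morphisms. When dealing with such pairs we may replace $R$ by $R_a$, and so assume
$a=1$.
\end{chunk}

\begin{example}
\label{exa:canonical}
The construction of $\gamma$ in the introduction, applied to $C_a$ over $R_a$,
gives the $C$-rigid pair $(C_a,\gamma_a)$. Its support is $D_a$.
\end{example}

\begin{chunk}
\label{ch:adjoints}
The \emph{adjoint} of a morphism $\psi\col X\to[Y,Z]$ is the composition
\[
\psi^\flat\col X\otimes Y\xra{\ \psi\otimes Y\ }[Y,Z]\otimes Y
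\xra{\ \mathrm{evaluation}\ }Z\,.
\]
The map $\psi\mapsto\psi^\flat$ is a bijection, natural in $X$, $Y$, and $Z$.

Let $\eps_M\col M\otimes M^\dagger\to C$ be the evaluation map; up to the order
of the factors, it is the adjoint of the identity of $M^\dagger$. For each
$\vf\col M\to N$ one has
\begin{equation}
\label{eq:natural}
\eps_N\circ(\vf\otimes N^\dagger)=\eps_M\circ(M\otimes\vf^\dagger)\,,
\end{equation}
since, up to the order of the factors, both sides are adjoint to
$\vf^\dagger\col N^\dagger\to[M,C]$.
\end{chunk}

The next result is where the cancellation property is used.

\begin{theorem}
\label{thm:evaluation}
For each $C$-rigid pair $(M,\mu)$ there is an idempotent $a\in R$ such that
$\Supp_RM=D_a$ holds and the maps $\eps_M$ and $\mu^\flat$ give isomorphisms
\[
C_a\xla{\ \simeq\ }M\otimes M^\dagger\xra{\ \simeq\ }M\,.
\]
\end{theorem}

\begin{proof}
Set $L=M^\dagger$; it is in $\dcatf R$ by \ref{ch:standard}. Let $\fm$ be a
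maximal ideal. If $M_\fm\simeq0$, then $L_\fm\simeq0$ by \ref{ch:standard}.
Otherwise, Proposition~\ref{prop:cancel} applied to $[L,M]\simeq M$ gives
$L_\fm\simeq R_\fm$. Thus $L$ has homology only in degree $0$, and may be
identified with a finitely generated projective module, all of whose local ranks
are $0$ or $1$.

The rank is locally constant, so for some idempotent $a$ the $R_a$-module $L_a$ is
invertible and $L_{1-a}=0$. From $M\simeq[L,M]$ one gets $M_{1-a}\simeq0$. By
\ref{ch:idempotents} we may assume that $a=1$, so that $L$ is an invertible
$R$-module.

Evaluation $[L,M]\otimes L\to M$ is then an isomorphism. So is $\mu\otimes L$, and
hence so is their composition $\mu^\flat$.

Next consider the morphism
\[
[C,C]\xra{\ [\eps_M,C]\ }[M\otimes L,C]\simeq[L,[M,C]]=[L,L]\,.
\]
As $C$ is semidualizing and $L$ is invertible, the homology of the complexes at
the two ends lies in degree $0$, where it is free on $\id^C$ and on $\id^L$,
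respectively. The morphism sends $\id^C$ to $\eps_M$ and then to $\id^L$, so it is
an isomorphism. Therefore the cone $Z$ of $\eps_M$ satisfies $[Z,C]\simeq0$.

The complex $Z$ is in $\dcatf R$, because $C$ and $M\otimes L\simeq M$ are.
Proposition~\ref{prop:cancel}, this time with $Y=C$ and $r=0$, gives
$Z_\fm\simeq0$ for every maximal ideal $\fm$. Thus $\eps_M$ is an isomorphism. In
particular, $M\simeq C$ has support $\Spec R$, as required.
\end{proof}

The theorem attaches to each $C$-rigid pair $(M,\mu)$ an isomorphism
\[
\alpha_\mu=\mu^\flat\circ\eps_M^{-1}\col C_a\xra{\ \simeq\ }M\,.
\]
In terms of these maps the condition for an isomorphism to be rigid, which is
quadratic as it stands, becomes linear.

\begin{proposition}
\label{prop:linear}
Let $(M,\mu)$ and $(N,\nu)$ be $C$-rigid pairs with the same support $D_a$.

An isomorphism $\vf\col M\to N$ in $\dcat R$ is a morphism of $C$-rigid pairs if
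and only if $\vf\circ\alpha_\mu=\alpha_\nu$ holds. Furthermore,
$\alpha_{\gamma_a}$ is the identity of $C_a$.
\end{proposition}

\begin{proof}
By \ref{ch:idempotents} we may assume $a=1$. Let
$e\col M\otimes N^\dagger\to C$ be the common value of the two sides of
\eqref{eq:natural}; it is an isomorphism because $\eps_N$ and $\vf$ are.
Naturality of adjunction gives
\begin{alignat*}{2}
(\nu\circ\vf)^\flat
&=\nu^\flat\circ(\vf\otimes N^\dagger)
&&=\alpha_\nu\circ e\,,\\
([\vf^\dagger,\vf]\circ\mu)^\flat
&=\vf\circ\mu^\flat\circ(M\otimes\vf^\dagger)
&&=\vf\circ\alpha_\mu\circ e\,.
\end{alignat*}
Cancelling $e$ yields the first assertion.

By definition, $[\chi,C]\circ\gamma$ is the canonical map $C\to[R,C]$. Taking
adjoints, one sees that $\gamma^\flat\circ(C\otimes\chi)$ is the canonical map
$C\otimes R\to C$. So is $\eps_C\circ(C\otimes\chi)$, by the definition of $\chi$.
Since $\chi$ is invertible we get $\gamma^\flat=\eps_C$, that is,
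$\alpha_\gamma=\id^C$.
\end{proof}

\begin{proof}[Proof of Theorems \emph{\ref{ithm:rigid}} and
\emph{\ref{ithm:formula}}]
Theorem~\ref{thm:evaluation} provides the idempotent $a$ and shows that the two
arrows in Theorem~\ref{ithm:formula} are isomorphisms. By \ref{ch:idempotents},
the support of $M$ determines $a$; when $\Spec R$ is connected and $M$ is
non-zero, it forces $a=1$.

If $(M,\mu)$ and $(N,\nu)$ have the same support, then by
Proposition~\ref{prop:linear} the one and only isomorphism of $C$-rigid pairs from
the first to the second is $\alpha_\nu\circ\alpha_\mu^{-1}$. This proves
(i)$\implies$(iii), and (iii)$\implies$(ii)$\implies$(i) are clear. Applied to
$(C_a,\gamma_a)$ and $(M,\mu)$, it shows that the unique isomorphism between these
pairs is
\[
\alpha_\mu\circ\alpha_{\gamma_a}^{-1}=\mu^\flat\circ\eps_M^{-1}\,.\qedhere
\]
\end{proof}

\begin{notes}
For algebras essentially of finite type over a regular ring of finite Krull
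dimension, the classification of rigid complexes goes back to \cite{YZ2}.
Theorem~\ref{ithm:rigid} is extended to noetherian schemes in \cite[\S3]{AIL2}.

The opening step in the proof of Theorem~\ref{thm:evaluation}, that $M^\dagger$ is
invertible on the support of $M$, is also the opening step in \cite[7.2]{AIL}. The
proofs differ from there on. In \cite{AIL} one shows that $M^\dagger$ is derived
reflexive by \cite[5.4]{AIL}, passes this property to $M$ by \cite[3.3]{AIL}, and
cancels an invertible complex by \cite[5.2]{AIL}. The resulting isomorphism is
made rigid, and shown to be unique, through computations with units in
\cite[7.3]{AIL} that follow an idea of Yekutieli and Zhang \cite{YZ1}. The use of
the maps $\eps_M$ and $\mu^\flat$ in place of these steps appears to be new.

Proposition~\ref{prop:linear} is akin to the fact that a unit of a monoidal
category, described in Saavedra's way as a cancellable object isomorphic to its
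square, is unique up to unique isomorphism; see Kock \cite[2.19]{Ko}. Bhatt,
Blickle, Schwede, and Tucker \cite{BBST} make dualizing complexes of $F$-finite
rings canonical by identifying them as units of a monoidal structure. The argument
above does not require the construction of any such structure.
\end{notes}

\end{document}
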